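# The Singh–Takagi–Varbaro conjecture and sharp gaps between F-thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an F-finite F-pure local ring is quasi-Gorenstein if and only if it satisfies $(S_2)$ and $(G_1)$ and its F-pure and F-injective thresholds agree. For normal rings this was conjectured by Singh, Takagi and Varbaro. We also show that an F-pure ring is strongly F-regular when its diagonal F-threshold exceeds its F-pure threshold by less than $1$. A standard graded ring is moreover Gorenstein when this difference is less than $1/2$. Both constants are optimal. Finally, we characterize the $\mathbb Q$-Gorenstein rings among strongly F-regular standard graded rings by their F-pure threshold and Hilbert polynomial.

## 1. Introduction

Except in Section 8, $(R,\mathfrak m)$ is an F-finite F-pure ring of characteristic $p>0$ and dimension $d\ge1$. It is either local or positively graded over a field $k=R_0$. We write $\omega$ for its canonical module. The ring is *quasi-Gorenstein* if $\omega\cong R$. It satisfies $(G_1)$ if it is Gorenstein at all primes of height at most one.

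### Previous results

Let $R$ be standard graded, and put $a(R)=a_d(R)$. The main theorem of De Stefani and Núñez-Betancourt [DN] states that
$$\operatorname{fpt}(\mathfrak m)\le -a_i(R)\le c^{\mathfrak m}(\mathfrak m)\qquad\text{whenever }H^i_{\mathfrak m}(R)\ne0, \tag{1.1}$$
and that $\operatorname{fpt}(\mathfrak m)=-a(R)$ if $R$ is Gorenstein. This proved part of a conjecture of Hirose, Watanabe and Yoshida [HWY]. To my knowledge, the strongest later results on equality in (1.1) are the following.

* Singh, Takagi and Varbaro [STV] replaced $-a(R)$ by a local invariant, the F-injective threshold $\operatorname{fit}(\mathfrak m)$. They conjectured that *a normal F-finite F-pure local ring is quasi-Gorenstein if and only if $\operatorname{fpt}(\mathfrak m)=\operatorname{fit}(\mathfrak m)$* [STV, Conjecture 3.7]. They proved this when the anticanonical algebra is Noetherian.
* Pande [Pa] completed the proof of the conjecture of [HWY]. A normal F-pure standard graded ring is quasi-Gorenstein if and only if $\operatorname{fpt}(\mathfrak m)=-a(R)$, and the same holds for section rings of globally generated ample divisors. The proof uses the geometry of $\operatorname{Proj}R$, and [Pa] leaves the local conjecture open.
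* De Stefani, Núñez-Betancourt and Pérez [DNP, Theorem B] showed that a *Gorenstein* F-pure standard graded ring with $\operatorname{fpt}(\mathfrak m)=c^{\mathfrak m}(\mathfrak m)$ is strongly F-regular. A local version, under hypotheses on the associated graded ring, appears in [Fa].

### New results

The first theorem proves the Singh–Takagi–Varbaro conjecture. It also applies to non-normal rings and to every $\mathfrak m$-primary ideal.

**Theorem A.** *Let $(R,\mathfrak m)$ be an F-finite F-pure local ring and let $\mathfrak a$ be an $\mathfrak m$-primary ideal. The following are equivalent.*

1. *$R$ is quasi-Gorenstein.*
2. *$R$ satisfies $(S_2)$ and $(G_1)$, and $\operatorname{fpt}(\mathfrak a)=\operatorname{fit}(\mathfrak a)$.*

*More precisely, suppose $R$ satisfies $(S_2)$ and $(G_1)$ and is not quasi-Gorenstein. Then there is $\varepsilon>0$, depending only on $R$, such that*
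$$\operatorname{fit}(\mathfrak a)\ge\operatorname{fpt}(\mathfrak a)+\varepsilon/L\qquad\text{whenever }\mathfrak m^L\subseteq\mathfrak a\subseteq\mathfrak m .$$

This gives the exact converse to the Gorenstein statement of [DN].

**Corollary A′.** *An F-finite F-pure standard graded ring is quasi-Gorenstein if and only if it satisfies $(S_2)$ and $(G_1)$ and $\operatorname{fpt}(\mathfrak m)=-a(R)$. The "if" direction holds for every positive grading.*

The second theorem concerns the width of the interval in (1.1),
$$w=c^{\mathfrak m}(\mathfrak m)-\operatorname{fpt}(\mathfrak m).$$

**Theorem B.** *Let $R$ be F-finite and F-pure, and either local or standard graded.*

1. *If $w<1$, then $R$ is strongly F-regular.*

*Suppose now that $R$ is standard graded, of multiplicity $e_0$.*

2. *If $w<1/2$, then $R$ is Gorenstein. More precisely, if $R$ is normal and not quasi-Gorenstein, then $-a(R)-\operatorname{fpt}(\mathfrak m)\ge 1-w$.*
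3. *If $w<1$, then the torsion subgroup of $\operatorname{Cl}(R)$ is cyclic of order at most $1/(1-w)$, and the F-signature of $R$ is at least $e_0(1-w)^d/d!$.*

Thus the Gorenstein hypothesis in the theorem of [DNP] becomes a conclusion, and the equality assumed there can be relaxed to an inequality with an optimal constant. I do not know whether $w<1/2$ forces a local ring to be Gorenstein.

For the third theorem, write the Hilbert series of $R$ as $h(z)/(1-z)^d$. Put $e_0=h(1)$, $e_1=h'(1)$ and
$$\sigma=d-2e_1/e_0 .$$

**Theorem C.** *Let $R$ be a normal F-finite F-pure standard graded ring.*

1. *We have $\operatorname{fpt}(\mathfrak m)\le\sigma\le-a(R)$.*
2. *If $R$ is Cohen–Macaulay of type $r$, then $\operatorname{fpt}(\mathfrak m)\le -a(R)-(r-1)/e_0$.*
3. *If $R$ is strongly F-regular, then $\operatorname{fpt}(\mathfrak m)=\sigma$ if and only if $R$ is $\mathbb Q$-Gorenstein.*

Part (1) is a numerical form of Pande's argument. Han [Ha] proved an analogue of its first inequality for minimal log canonical centers in characteristic zero. The F-pure threshold of a $\mathbb Q$-Gorenstein graded ring was computed in [STV]. The new assertions are the sharp bound (2) and the "only if" direction of (3).

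### Method

The proof of Theorem A builds on [STV, Theorem 3.10]. There, a boundary $\Delta$ for which $K+\Delta$ has Cartier index $n$ produces a gain of $1/n$. The index is uncontrolled as $\Delta$ varies, so this gain may disappear in the limit.

We instead represent all maps $F^e_*R\to R$ by functions vanishing to order $p^e-1$ along one fixed divisor. A linear Chevalley lemma then gives a gain that does not depend on the map.

## 2. Conventions and quoted facts

Throughout, $q=p^e$. Let $\mathcal C_e=\operatorname{Hom}_R(F^e_*R,R)$. We view its elements as additive maps $\varphi:R\to R$ with $\varphi(r^qs)=r\varphi(s)$. Put
$$I_e=\{f\in R:\varphi(f)\in\mathfrak m\text{ for all }\varphi\in\mathcal C_e\},$$
$$b_{\mathfrak a}(q)=\max\{n:\mathfrak a^n\not\subseteq I_e\},\qquad b(q)=b_{\mathfrak m}(q),\qquad \nu(q)=\max\{n:\mathfrak m^n\not\subseteq\mathfrak m^{[q]}\}.$$
Then
$$\operatorname{fpt}(\mathfrak a)=\lim b_{\mathfrak a}(q)/q,\qquad c^{\mathfrak m}(\mathfrak m)=\lim\nu(q)/q;$$
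see [TW] and [DN, §3]. In the graded case $I_e$ is homogeneous, and these invariants are unchanged by localization at $\mathfrak m$.

Let $T=T_e:\omega\to\omega$ be the trace of the $e$-th Frobenius. It is additive and satisfies $T(r^q\eta)=rT(\eta)$. Duality for a finite map gives an isomorphism
$$F^e_*\omega\xrightarrow{\ \sim\ }\operatorname{Hom}_R(F^e_*R,\omega),\qquad \eta\mapsto\big(r\mapsto T(r\eta)\big). \tag{2.1}$$
It is compatible with localization and completion. In the graded case, $T$ sends elements of degree $j$ to elements of degree $j/q$, and kills them if $q\nmid j$.

The *F-injective threshold* $\operatorname{fit}(\mathfrak a)$ is denoted $c(\mathfrak a)$ in [STV, Definition 3.1]. It is the supremum of the numbers $s\ge0$ for which no nonzero $z\in H^d_{\mathfrak m}(R)$ satisfies $\mathfrak a^{\lceil s(q-1)\rceil}F^e(z)=0$ for all large $q$. We use three facts from [STV, Remark 2.7, Lemma 3.3(3), Proposition 3.5].

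* **(F1)** If $T_e(\mathfrak a^{\lceil s(q-1)\rceil}\omega)=\omega$ for all large $q$, then $\operatorname{fit}(\mathfrak a)\ge s$.
* **(F2)** We have $\operatorname{fpt}(\mathfrak a)\le\operatorname{fit}(\mathfrak a)$, with equality if $R$ is quasi-Gorenstein.
* **(F3)** If $R$ is positively graded, then $\operatorname{fit}(\mathfrak m)\le-a(R)$.

We also use a special case of the uniform Chevalley theorem of Huneke, Katz and Validashti [HKV, §2].

**Lemma 2.1.** *Let $(A,\mathfrak n)$ be a complete Noetherian local domain and $\mathfrak p$ a prime of height one. There is an integer $h\ge1$ such that $\mathfrak p^{(n)}\subseteq\mathfrak n^{\lfloor n/h\rfloor}$ for all $n$.*

This case also follows from two theorems of Rees. If $0\ne g\in\mathfrak p^{(n)}$, the associativity formula gives $e(A/gA)\ge n$. By [R1], $e(A/gA)$ is a fixed positive linear combination of the values at $g$ of the Rees valuations of $\mathfrak n$. By Izumi's theorem [R2], each of these values is at most a constant times $\operatorname{ord}_{\mathfrak n}(g)$.

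## 3. Proof of Theorem A

**Proposition 3.1.** *Let $(R,\mathfrak m)$ be a complete F-finite F-pure local ring that satisfies $(S_2)$ and $(G_1)$ and is not quasi-Gorenstein. There is $\varepsilon>0$ such that, for all large $q$ and all $f\in R\setminus I_e$,*
$$T_e\big(f\,\mathfrak m^{\lceil\varepsilon q\rceil}\,\omega\big)=\omega .$$

*Proof.* The ring $R$ is reduced because it is F-pure. It is equidimensional because it is local, catenary and $(S_2)$. Let $Q$ be its total ring of fractions. Then $\omega$ is torsion-free, $\omega\otimes Q\cong Q$, and $\omega_{\mathfrak p}\cong R_{\mathfrak p}$ for every prime $\mathfrak p$ of height one. By $(S_2)$, an element of $Q$ lies in $R$ if and only if its image in $Q\otimes R_{\mathfrak p}$ lies in $R_{\mathfrak p}$ for all such $\mathfrak p$.

**Step 1: choice of generators.** Call $x\in\omega$ *regular* if it is nonzero at every minimal prime. Fix a regular element $x_0$. Given $\eta\in\omega$, prime avoidance gives $u\in\mathfrak m$ lying in exactly those minimal primes at which $\eta$ is nonzero. Then $\eta+ux_0$ is regular and congruent to $\eta$ modulo $\mathfrak m\omega$. By Nakayama's lemma, $\omega$ is generated by finitely many regular elements.

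The left side of the asserted equality is a submodule of $\omega$. It therefore suffices to fix one regular $x$ and find $\varepsilon>0$ such that $x\in T(f\mathfrak m^{\lceil\varepsilon q\rceil}\omega)$ for all large $q$ and all $f\notin I_e$.

For each height-one prime $\mathfrak p$, write $R_{\mathfrak p}x=u_{\mathfrak p}\omega_{\mathfrak p}$ with $u_{\mathfrak p}\in R_{\mathfrak p}$ a nonzerodivisor. Let $\Sigma$ be the set of those $\mathfrak p$ for which $u_{\mathfrak p}$ is not a unit. This set is finite, since its members are minimal in the support of $\omega/Rx$.

The set $\Sigma$ is also nonempty. Otherwise, whenever $g\in Q$ and $gx\in\omega$, we would have $g\in R_{\mathfrak p}$ for all height-one $\mathfrak p$. This would give $\omega=Rx\cong R$.

**Step 2: describing $\mathcal C_e$.** For $g\in Q$, define $\varphi_g:Q\to Q$ by
$$\varphi_g(r)\,x=T(grx). \tag{3.1}$$
Every $\varphi\in\mathcal C_e$ is the restriction of some $\varphi_g$, by (2.1) applied to the map $r\mapsto\varphi(r)x$. For $\mathfrak p$ of height one,
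$$\varphi_g(R_{\mathfrak p})\subseteq R_{\mathfrak p}
\iff T(u_{\mathfrak p}^{-q}gxR_{\mathfrak p})\subseteq\omega_{\mathfrak p}
\iff u_{\mathfrak p}^{-q}gx\in\omega_{\mathfrak p}
\iff g\in u_{\mathfrak p}^{q-1}R_{\mathfrak p}.$$
The middle equivalence is again (2.1). By $(S_2)$, we conclude that $\varphi_g(R)\subseteq R$ if and only if $g$ belongs to the ideal
$$J_q=\{g\in R:\ g\in u_{\mathfrak p}^{q-1}R_{\mathfrak p}\text{ for all }\mathfrak p\in\Sigma\}.$$

**Step 3: the order of $J_q$.** Let $P_1,\dots,P_s$ be the minimal primes of $R$ that are contained in some member of $\Sigma$. Then $s\ge1$. Put $I=P_1\cap\dots\cap P_s$; this is zero if $R$ is a domain. Since $R$ is reduced, $IR_{\mathfrak p}=0$ for all $\mathfrak p\in\Sigma$. Hence $I\subseteq J_q$.

Choose $\mathfrak p_i\in\Sigma$ containing $P_i$. The image of $J_q$ in the complete domain $R/P_i$ lies in $(\mathfrak p_i/P_i)^{(q-1)}$. By Lemma 2.1 there is $h$, independent of $q$, such that
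$$J_q\subseteq P_i+\mathfrak m^{\lfloor (q-1)/h\rfloor}\qquad(1\le i\le s).$$
Apply the Artin–Rees lemma to $R/I\subseteq\bigoplus_iR/P_i$. It gives a constant $n_0$ such that $J_q\subseteq I+\mathfrak m^{\lfloor(q-1)/h\rfloor-n_0}$ for large $q$. With $\varepsilon=1/(2h)$, we obtain
$$J_q\subseteq I+\mathfrak m^{\lceil\varepsilon q\rceil}\qquad\text{for all large }q. \tag{3.2}$$

**Step 4: conclusion.** Let $q$ satisfy (3.2), and let $f\notin I_e$. By Step 2 there is $g\in J_q$ such that $\varphi_g(f)$ is a unit. Write $g=g'+g''$ with $g'\in\mathfrak m^{\lceil\varepsilon q\rceil}$ and $g''\in I$.

Since $g''\in J_q$, we have $\varphi_{g''}(f)\in R$. Since $g''$ vanishes in the field $R_{P_1}$, so does $\varphi_{g''}(f)$. Thus $\varphi_{g''}(f)\in P_1\subseteq\mathfrak m$, and
$$v=\varphi_{g'}(f)=\varphi_g(f)-\varphi_{g''}(f)$$
is a unit of $R$. By (3.1),
$$vx=T(g'fx)\in T\big(f\,\mathfrak m^{\lceil\varepsilon q\rceil}\omega\big).\qquad\square$$

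**Proof of Theorem A.** A quasi-Gorenstein ring satisfies $(S_2)$ and $(G_1)$, so (1) implies (2) by (F2). It remains to prove the quantitative statement, which gives the converse.

F-finite rings are excellent. Completion therefore preserves the hypotheses, and it does not change either threshold. So assume that $R$ is complete, and take $\varepsilon$ from Proposition 3.1.

Choose $f\in\mathfrak a^{b_{\mathfrak a}(q)}\setminus I_e$. Since $\mathfrak m^L\subseteq\mathfrak a$, the proposition gives
$$T_e\big(\mathfrak a^{\,b_{\mathfrak a}(q)+\lfloor\varepsilon q/L\rfloor}\omega\big)=\omega\qquad\text{for all large }q.$$
If $0\le s<\operatorname{fpt}(\mathfrak a)+\varepsilon/L$, this exponent is at least $\lceil s(q-1)\rceil$ for large $q$. Hence $\operatorname{fit}(\mathfrak a)\ge s$ by (F1). $\square$

**Proof of Corollary A′.** Suppose $\operatorname{fpt}(\mathfrak m)=-a(R)$. By (F2) and (F3), $\operatorname{fpt}(\mathfrak m)=\operatorname{fit}(\mathfrak m)$. If $R$ satisfies $(S_2)$ and $(G_1)$, Theorem A shows that $\omega_{\mathfrak m}$ is free of rank one. So is the graded module $\omega$.

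Conversely, let $R$ be standard graded and quasi-Gorenstein. Write $\omega=Rx$ with $\deg x=-a(R)$. The map $T$ is surjective because $R$ is F-pure, so $T(fx)=x$ for some form $f$. Comparing degrees gives $\deg f=-(q-1)a(R)$. Moreover $f\notin I_e$, because $r\mapsto T(rx)/x$ belongs to $\mathcal C_e$. Hence $\operatorname{fpt}(\mathfrak m)\ge-a(R)$, and equality follows from (1.1). $\square$

## 4. Divisors on graded rings

In this section $R$ is normal, standard graded and F-pure. A *divisor* means a Weil divisor on $\operatorname{Spec}R$ supported on homogeneous primes. Such divisors represent all classes in $\operatorname{Cl}(R)$, and two of them are linearly equivalent exactly when they differ by the divisor of a homogeneous fraction.

For $D=\sum n_{\mathfrak p}\,\mathfrak p$, put
$$R(D)=\{g:\operatorname{div}g+D\ge0\}\cup\{0\},\qquad \alpha(D)=\min\{j:R(D)_j\ne0\},\qquad\deg D=\sum n_{\mathfrak p}\,e(R/\mathfrak p).$$
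The associativity formula for multiplicities gives the following relation between Hilbert series:
$$H_{R(D)}(z)-H_R(z)=\frac{\deg D}{(1-z)^{d-1}}+O\big((1-z)^{2-d}\big)\qquad(z\to1). \tag{4.1}$$
In particular, $\deg\operatorname{div}g=e_0\deg g$ for every nonzero homogeneous fraction $g$.

Since $R_1\ne0$, we may fix a divisor $K$ and a degree-preserving identification $\omega=R(K)$. Then $\alpha(K)=-a(R)$.

**Lemma 4.1.** $\deg K=-e_0\sigma$.

*Proof.* Let $\omega^i$ be the graded dual of $H^i_{\mathfrak m}(R)$. Graded local duality gives
$$\sum_i(-1)^{d-i}H_{\omega^i}(z)=(-1)^dH_R(1/z)=\frac{z^dh(1/z)}{(1-z)^d}.$$
For $i<d$, the module $\omega^i$ is supported on the non-Cohen–Macaulay locus, so it has dimension at most $d-2$. The derivative of $z^dh(1/z)-h(z)$ at $z=1$ is $de_0-2e_1$. Hence (4.1) gives $\deg K=2e_1-de_0$. $\square$

Extend $T=T_e$ to the fraction field. Localizing (2.1) at the height-one primes shows that, for any divisors $D,D'$ and any fraction $y$,
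$$T\big(yR(D')\big)\subseteq R(D)\iff y\in R\big((1-q)K-D'+qD\big). \tag{4.2}$$
Also, $T(yR)\ne0$ if $y\ne0$. In particular, $\mathcal C_e$ consists of the maps $r\mapsto T(yr)$ with $y\in R((1-q)K)$, and each of these sends $R(qD)$ into $R(D)$.

There is a form $f\notin I_e$ of degree $b(q)$. Taking homogeneous components, we find a homogeneous $y_q\in R((1-q)K)$ with $T(y_qf)\in k^\times$. We fix such an element for each $q$. It satisfies
$$0\ne y_q\in R((1-q)K),\qquad\deg y_q=-b(q). \tag{4.3}$$

**Lemma 4.2.** *Let $0\ne g\in R(qD)$ be homogeneous. There is a form $r\in R$ such that $T(y_qgr)$ is a nonzero element of $R(D)$ of degree at most $(\deg g+\nu(q)-b(q))/q$. Consequently,*
$$q\,\alpha(D)\le\alpha(qD)+\nu(q)-b(q). \tag{4.4}$$

*Proof.* By (4.2), the rule $r\mapsto T(y_qgr)$ defines a nonzero $R$-linear map $F^e_*R\to R(D)$. The ring $R/\mathfrak m^{[q]}$ vanishes in degrees above $\nu(q)$. So $F^e_*R$ is generated by forms of $R$ of degree at most $\nu(q)$. The map is nonzero on one of these forms, and the degree bound follows from (4.3). $\square$

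## 5. Proof of Theorem B

Write $t=\operatorname{fpt}(\mathfrak m)$. Recall that $(\nu(q)-b(q))/q\to w$.

**(1)** Strong F-regularity of a graded ring can be checked at $\mathfrak m$, so assume that $R$ is local. Let $g\ne0$, and consider the ideal
$$J=\sum_{e\ge1}\ \sum_{\varphi\in\mathcal C_e}\varphi(gR).$$
It satisfies $\varphi(J)\subseteq J$ for all $e$ and all $\varphi\in\mathcal C_e$. It contains $g$, because a Frobenius splitting sends $g^p$ to $g$.

Suppose that $J\subseteq\mathfrak m$. Since $w<1$, we can choose $q$ with $b(q)+q-1>\nu(q)$. Choose $f\in\mathfrak m^{b(q)}$ and $\varphi\in\mathcal C_e$ with $\varphi(f)=1$. For every $z\in J$ we have $fz^{q-1}\in\mathfrak m^{[q]}$, and therefore
$$z=\varphi(fz^{q-1}\cdot z)\in\varphi(\mathfrak m^{[q]}J)=\mathfrak m\,\varphi(J)\subseteq\mathfrak mJ .$$
Nakayama's lemma gives $J=0$, a contradiction.

Hence $\varphi(gr)$ is a unit for some $e$, some $\varphi\in\mathcal C_e$ and some $r\in R$. As $g$ was arbitrary, $R$ is strongly F-regular.

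**(2)** Suppose $R$ is normal. By (4.3),
$$\alpha(-qK)\le\alpha((1-q)K)+\alpha(-K)\le-b(q)+\alpha(-K).$$
Combining this with (4.4) for $D=-K$ gives $(q-1)\alpha(-K)\le\nu(q)-2b(q)$. Hence
$$\alpha(-K)\le w-t .$$

Take nonzero homogeneous elements $x\in R(K)$ and $x'\in R(-K)$ of least degree. Their product lies in $R$. If it had degree $0$, the effective divisors $\operatorname{div}x+K$ and $\operatorname{div}x'-K$ would sum to zero, and $K$ would be principal. So if $R$ is not quasi-Gorenstein,
$$1\le\alpha(K)+\alpha(-K)\le-a(R)-t+w .$$
This is the asserted inequality. By (1.1) we have $-a(R)-t\le w$, so it forces $w\ge1/2$.

Now suppose $w<1/2$. By (1), $R$ is strongly F-regular, hence normal and Cohen–Macaulay. By the above it is quasi-Gorenstein, and therefore Gorenstein.

**(3)** By (1), $R$ is normal. Put
$$\delta(D)=\alpha(D)+\deg(D)/e_0 .$$
Then $e_0\delta(D)$ is the least degree of an effective divisor linearly equivalent to $D$. So $\delta(D)$ depends only on the class of $D$, and it is positive on nonzero classes.

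Inequality (4.4) becomes $q\delta(D)\le\delta(qD)+\nu(q)-b(q)$. If the class of $D$ is torsion, then $\delta(qD)$ is bounded as $q$ varies. Thus every nonzero torsion class satisfies
$$0<\delta(D)\le w<1 .$$
The map $D\mapsto\delta(D)\bmod\mathbb Z$ is a homomorphism $\operatorname{Cl}(R)\to\frac1{e_0}\mathbb Z/\mathbb Z$, and we have just shown that it is injective on the torsion subgroup. That subgroup is therefore cyclic, say of order $N$. If $N>1$, some torsion class has $\delta(D)\equiv-1/N \pmod{\mathbb Z}$. Then $1-1/N\le w$, that is, $N\le1/(1-w)$.

Finally, let $g\in R$ be a nonzero form of degree less than $q+b(q)-\nu(q)$. Lemma 4.2 with $D=0$ gives $r$ with $T(y_qgr)\in k^\times$, so $g\notin I_e$. Hence $I_e\subseteq\mathfrak m^{\,q+b(q)-\nu(q)}$ for large $q$. The F-signature equals $\lim\ell(R/I_e)/q^d$ [Tu], so it is at least $e_0(1-w)^d/d!$. $\square$

## 6. Proof of Theorem C

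Again write $t=\operatorname{fpt}(\mathfrak m)$. If $d=1$, then $R=k[x]$ and there is nothing to prove. Assume $d\ge2$.

**(1)** The divisor $\Delta_q=\operatorname{div}y_q+(1-q)K$ is effective. By Lemma 4.1 and (4.3),
$$0\le\deg\Delta_q=e_0\big((q-1)\sigma-b(q)\big). \tag{6.1}$$
Hence $t\le\sigma$. Next take $0\ne x\in\omega$ of degree $-a(R)$. The divisor $D=\operatorname{div}x+K$ is effective and has degree $e_0(-a(R)-\sigma)$. Hence $\sigma\le-a(R)$.

**(2)** We use the module $M=\omega/Rx$, as in the theory of almost Gorenstein rings [GTT]. Since $x$ is a minimal generator of $\omega$, the module $M$ is minimally generated by $r-1$ elements. It is either zero or Cohen–Macaulay of dimension $d-1$ and multiplicity $\deg D$. The number of generators of a Cohen–Macaulay module is at most its multiplicity. Therefore
$$r-1\le e_0(-a(R)-\sigma)\le e_0(-a(R)-t).$$

**(3), "if".** Suppose $NK=\operatorname{div}u$ with $N\ge1$ and $u$ homogeneous. Then $\deg u=-N\sigma$. Write $q-1=nN+j$ with $0\le j<N$. The module $R((1-q)K)=u^nR(-jK)$ is generated in degrees at most $-(q-1)\sigma+C$, with $C$ independent of $q$.

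By F-purity, there are a homogeneous generator $y$ of this module and a form $f\in R$ with $T(yf)\in k^\times$. So
$$b(q)\ge\deg f=-\deg y\ge(q-1)\sigma-C .$$
Thus $t\ge\sigma$, and equality holds by (1).

**(3), "only if".** Suppose $R$ is strongly F-regular and $t=\sigma$.

*Step 1: the divisors $\Delta_q$ have bounded degree.* Put $\mu=\dim_kR_1$. We recall the estimate $qt\le b(q)+\mu$ from [DNS, §2]. For $q'=p^{e'}$ we have
$$\mathfrak m^{q'(b(q)+\mu)}\subseteq\big(\mathfrak m^{b(q)+1}\big)^{[q']}\subseteq I_e^{[q']}\subseteq I_{e+e'} .$$
So $b(qq')<q'(b(q)+\mu)$, and the estimate follows on letting $q'\to\infty$. Since $t=\sigma\ge0$, equation (6.1) now gives $\deg\Delta_q\le e_0\mu$.

*Step 2: they lie in hypersurfaces of bounded degree.* Fix a Noether normalization $A=k[\theta_1,\dots,\theta_d]\subseteq R$, where the $\theta_i$ are forms of a common degree $s$. Let $\mathfrak p$ be a homogeneous prime of height one. Then $\mathfrak p\cap A$ is generated by one nonzero form $g$, of degree $j$, say, in the $\theta_i$.

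Comparing the Hilbert functions of $A/(g)\subseteq R/\mathfrak p$ in large degrees divisible by $s$ gives $j\le s^{d-2}e(R/\mathfrak p)$. So $\mathfrak p$ contains a nonzero form of degree at most $s^{d-1}e(R/\mathfrak p)$. Taking products, we obtain nonzero forms $g_q$ with
$$\operatorname{div}g_q\ge\Delta_q,\qquad\deg g_q\le B:=s^{d-1}e_0\mu .$$

*Step 3: one Frobenius power splits all the $g_q$.* The ideals $I_e$ decrease with $e$, and their intersection is zero by strong F-regularity. The space $R_{\le B}$ is finite-dimensional. So there is a fixed $q_*=p^{e_*}$ with $I_{e_*}\cap R_{\le B}=0$. For each $q$, choose $\psi_q\in\mathcal C_{e_*}$ with $\psi_q(g_q)=1$, and extend it to the fraction field.

*Step 4: Krull–Schmidt.* This step adapts an argument of Polstra [Po]. Let $q\ge q_*$ and $n=q/q_*$. By Step 2, $g_q/y_q\in R((q-1)K)$. We therefore have $R$-linear maps
$$R(nK)\to F^{e_*}_*R(K),\quad z\mapsto y_qz^{q_*},\qquad\qquad F^{e_*}_*R(K)\to R(nK),\quad \eta\mapsto\psi_q(g_q\eta/y_q).$$
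The second is well defined because $g_q\eta/y_q\in R(q_*nK)$. The composite sends $z$ to $\psi_q(g_qz^{q_*})=z$.

Thus every $R(p^iK)$ with $i\ge0$ is a direct summand of the single finitely generated module $F^{e_*}_*\omega$. By the Krull–Schmidt theorem, the $\mathfrak m$-adic completion of this module has only finitely many direct summands up to isomorphism. Finitely generated $R_{\mathfrak m}$-modules with isomorphic completions are isomorphic. Hence $R(p^iK)_{\mathfrak m}\cong R(p^jK)_{\mathfrak m}$ for some $i>j$.

The graded module $R((p^i-p^j)K)$ is then free at $\mathfrak m$, and hence free. So $R$ is $\mathbb Q$-Gorenstein. $\square$

## 7. Sharpness

**Neither $(G_1)$ nor $(S_2)$ can be omitted in Theorem A or Corollary A′.** The ring $k[x,y,z]/(xy,xz,yz)$ of [DN, Example 5.3] is Cohen–Macaulay but not $(G_1)$. The Stanley–Reisner ring of two disjoint cycles is $(G_1)$ but not $(S_2)$. Both rings are F-pure with $a(R)=0$, so $\operatorname{fpt}(\mathfrak m)=\operatorname{fit}(\mathfrak m)=0$ by (F2) and (F3). Neither is quasi-Gorenstein.

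**The constant $1$ in Theorem B(1) is optimal.** The ring $k[x,y]/(xy)$ has $\operatorname{fpt}(\mathfrak m)=0$ and $\nu(q)=q-1$. So $w=1$, and the ring is not strongly F-regular.

**Veronese rings.** Let $R$ be the $n$-th Veronese subring of $k[x_1,\dots,x_d]$ with its standard grading, where $n,d\ge2$. Then $\operatorname{Cl}(R)\cong\mathbb Z/n$ and $-a(R)=\lceil d/n\rceil$, and $R$ is Gorenstein exactly when $n\mid d$. Also $\operatorname{fpt}(\mathfrak m)=d/n$ by [STV, Example 3.4].

A monomial $x^u\in R$ lies in $\mathfrak m^{[q]}$ exactly when $\sum_i\lfloor u_i/q\rfloor\ge n$. Hence $c^{\mathfrak m}(\mathfrak m)=(d+n-1)/n$ and $w=1-1/n$. This gives the following equality cases.

* If $n=2$ and $d$ is odd, then $w=1/2$ and $R$ is not Gorenstein.
* If $d\equiv-1\pmod n$, then $-a(R)-\operatorname{fpt}(\mathfrak m)=1-w$.
* For all $n$ and $d$, the class group has order exactly $1/(1-w)$.
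* If $d=2$, then $e_0=n$ and $r=n-1$, and equality holds in Theorem C(2).

## 8. Characteristic zero

The idea behind Theorem A also works in characteristic zero. Let $(R,\mathfrak m)$ be the local ring at a closed point $o$ of a normal variety $X$ over an algebraically closed field of characteristic zero. Assume that $X$ is log canonical in the sense of de Fernex and Hacon [dFH].

For an $\mathfrak m$-primary ideal $\mathfrak a$, let $\operatorname{lct}(\mathfrak a)$ be the supremum of the $s\ge0$ such that $(X,\Delta,\mathfrak a^s)$ is log canonical near $o$ for some effective $\mathbb Q$-divisor $\Delta$ with $K_X+\Delta$ $\mathbb Q$-Cartier. Regard the elements of $\omega$ as rational top forms, and put
$$\lambda(\mathfrak a)=\inf_{E,\eta}\frac{1+\operatorname{ord}_E\eta}{\operatorname{ord}_E\mathfrak a}.$$
Here $E$ runs over the prime divisors over $X$ with center $o$, and $\eta$ runs over $\omega\setminus\{0\}$.

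**Proposition 8.1.** *We have $\operatorname{lct}(\mathfrak a)\le\lambda(\mathfrak a)$, with equality if and only if $R$ is quasi-Gorenstein.*

*Proof.* If $R$ is quasi-Gorenstein, both sides are the usual log canonical threshold. Suppose it is not. In the definition of $\lambda$ we may restrict $\eta$ to a fixed finite generating set of $\omega$.

For each such $\eta$, the effective divisor $\operatorname{div}\eta$ on $\operatorname{Spec}R$ is nonzero, so it contains a prime divisor $\mathfrak p_\eta$. The completion $\widehat R$ is a normal domain. Applying Lemma 2.1 to a minimal prime of $\mathfrak p_\eta\widehat R$, we find an integer $h$ such that $\mathfrak p_\eta^{(hn)}\subseteq\mathfrak a^n$ for all $n$ and all the chosen $\eta$.

Let $(X,\Delta,\mathfrak a^s)$ be log canonical near $o$. Choose $n\ge1$ such that $hn(\operatorname{div}\eta+\Delta)=\operatorname{div}g$ on $\operatorname{Spec}R$. Then $g\in\mathfrak p_\eta^{(hn)}\subseteq\mathfrak a^n$. The log discrepancy of $E$ with respect to $(X,\Delta)$ equals $1+\operatorname{ord}_E\eta-\operatorname{ord}_E(g)/(hn)$, and it is at least $s\operatorname{ord}_E\mathfrak a$. Hence
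$$1+\operatorname{ord}_E\eta\ge(s+1/h)\operatorname{ord}_E\mathfrak a .$$
It follows that $\lambda(\mathfrak a)\ge\operatorname{lct}(\mathfrak a)+1/h$. $\square$

Suppose $X=\operatorname{Spec}S$ with $S$ standard graded and $o$ the vertex. Along the exceptional divisor $E$ of the blow-up of $o$, a homogeneous top form satisfies $1+\operatorname{ord}_E\eta=\deg\eta$. So $\lambda(\mathfrak m)\le-a(S)$, and the equality $\operatorname{lct}(\mathfrak m)=-a(S)$ forces $S$ to be quasi-Gorenstein. This removes the Noetherian hypothesis on the anticanonical algebra from [STV, Theorem B(2)].
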